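\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\vskip.4cm}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\hfill$\square$\vskip.4cm}

\title{The Spectral Gap and Low-Lying Spectrum of the\\
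Gaspard--Gilbert Energy Exchange Model on Large Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic energy exchange models on the cube $\{1,\dots,N\}^d$, with
exchange rates proportional to a power of the local energy. The main examples are
the Gaspard--Gilbert models of heat conduction in billiard lattices. Their spectral
gap was known only up to constant factors. We prove that it is asymptotic to
$\pi^2\kappa N^{-2}$, where $\kappa$ is the thermal conductivity given by the
Green--Kubo variational formula. We also find the asymptotics of every higher
eigenvalue. The results hold in every dimension and need no gradient condition.

\vspace{8pt}
\noindent{\small\bf MSC numbers:} 82C22; 60K35; 82C70
\end{abstract}

\section{Introduction}

The subject of this paper is the rate at which an energy exchange model relaxes to
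equilibrium. In such a model each site of a lattice carries a positive energy. At
random times two neighbors pool their energies and divide the total again at random.
Gaspard and Gilbert (GG) derived models of this kind as effective descriptions of
confined hard discs or spheres which collide only rarely \cite{GG08,GG09}. Because of
this mechanical origin, a pair with total energy $s$ interacts at a rate of order
$\sqrt{s}$.

Let $\lambda_1(N)$ be the spectral gap on a cube of side $N$, with unit energy per
site. On large scales the energy should obey a heat equation with conductivity
$\kappa$, and the slowest mode of an insulated cube is a cosine. One therefore expects
\begin{equation}
\label{eq:prediction}
\lambda_1(N)\,\sim\,\pi^2\kappa\,N^{-2}\,.
\end{equation}
This prediction says more than the heat equation does, since the gap accounts for all
observables and all configurations. It says that nothing relaxes more slowly than
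heat, although cold regions are almost frozen.

The order of magnitude in (\ref{eq:prediction}) is known. Grigo, Khanin and Sz\'asz
proved a lower bound of order $N^{-2}$ for chains whose rates are bounded away from
zero \cite{GKS}. Sasada proved it for rates which vanish like a power of the energy,
including the GG rates \cite{Sasada}. Her inequalities are an essential input for us.
See \cite{CPT} for further work on degenerate rates.

Sharp results are available when the rates do not depend on the energy. Caputo,
Labb\'e and Lacoin computed the gap of the heat-bath chain \cite{CLL}. Following work
of Kim, Quattropani and Sau \cite{KQS}, Caputo, Quattropani and Sau recently proved
that, on any graph, the heat-bath gap is attained by a polynomial of degree at most
two \cite{CQS}. These results use the fact that the generator preserves the degree of
a polynomial. The GG generator does not, and it is not of gradient type. For such
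models we know of no earlier proof even that $N^2\lambda_1(N)$ converges.

We treat all rates proportional to $s^m$, with $m\geq0$. The precise assumptions are
in Section \ref{sec:setup}. Let $0=\lambda_0(N)\leq\lambda_1(N)\leq\cdots$ be the
min-max values of minus the generator. Let $0=\theta_0<\theta_1\leq\theta_2\leq\cdots$
list, with multiplicity, the numbers
$$
\sum\nolimits_{k}n_k\,|k|^2\,,
$$
where $k$ runs over $\{0,1,2,\dots\}^d\setminus\{0\}$ and $(n_k)$ is a finitely
supported family of nonnegative integers. Thus $\theta_1=\dots=\theta_d=1$ and
$\theta_{d+1}=2$. We prove the following.

\begin{theorem}
\label{thm:main}
For every $d\geq1$ and every $j\geq1$,
$$
\lim_{N\to\infty}N^2\lambda_j(N)\,=\,\pi^2\kappa\,\theta_j\,.
$$
In particular, (\ref{eq:prediction}) holds.
\end{theorem}

\begin{remark}
We will see that $\kappa>0$. Since $\theta_j\to\infty$, it follows that each
$\lambda_j(N)$ is an isolated eigenvalue of finite multiplicity when $N$ is large.
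For hard spheres, trial functions which are linear in the energies give the wrong
constant in (\ref{eq:prediction}); see Corollary \ref{cor:linear}.
\end{remark}

\subsection{Outline of the proof}

The upper bounds come from trial functions with a local corrector, which is standard.
Most of the paper is devoted to the lower bounds. These have two ingredients.

\subsubsection{Reduction to the slow variables}

We first show that a function with Dirichlet form $O(N^{-2})$ is close to a polynomial
of bounded degree in finitely many Fourier modes of the energy. Cut the cube into boxes
of side about $N/K$. If no box is cold, Sasada's inequality shows that the function is
nearly determined by the box energies. If some box is cold, there is a warm box next to
a colder one. Such an imbalance is very unlikely given the total energy of the two
boxes, so Sasada's inequality applied to their union controls this case as well.

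We then repeat the argument with a shifted partition. A function which is nearly
measurable for both partitions is close to a polynomial of low degree. To see this we
let conditional expectations act on the coefficients of a linear form. This is the
``hidden model'' of \cite{KQS,CQS}. We apply it only to the two partitions, so it does
not matter that the dynamics has no such description.

\subsubsection{The resistance of a cube}

Next we write a polynomial in the Fourier modes as a sum of energy differences across
cubes of a fixed side $\ell$. This gives lower bounds in terms of the resistance of
such a cube. It remains to show that the resistance is asymptotically no larger than
the value predicted by $\kappa$.

This is a version of Varadhan's theorem on closed forms \cite{Varadhan,KL}. The
comparison of finite-volume variational problems also appears in the work of Giunti,
Gu and Mourrat \cite{GGM}. Our rates are neither bounded above nor bounded away from
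zero, so we give a complete proof. We smooth with the Laguerre semigroup and then work
one degree at a time, as Savu did with Hermite polynomials for Ginzburg--Landau models
\cite{Savu}. In each degree greater than one, a discrete trace estimate removes the
boundary terms.

\section{Set-up}
\label{sec:setup}

Fix $d\geq1$, $\alpha>0$ and $m\geq0$. Let $\beta$ be the Beta$(\alpha,\alpha)$
distribution. The exchange mechanism is a self-adjoint operator $A$ on $L^2(\beta)$
which commutes with the reflection $u\mapsto1-u$ and satisfies
\begin{equation}
\label{eq:A}
c_1\Var_\beta(g)\,\leq\,\langle g,Ag\rangle_\beta\,\leq\,c_2\Var_\beta(g)
\end{equation}
for some $0<c_1\leq c_2<\infty$.

The GG model for hard spheres has $\alpha=3/2$ and $m=1/2$. Writing
$u_*=\min(u,1-u)$, its mechanism is, up to a constant factor,
\begin{equation}
\label{eq:GG}
Ag(u)\,=\,\frac{1}{\sqrt{1-u_*}}\int_0^1\min\Big(1,\sqrt{v_*/u_*}\Big)\,
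\big[g(u)-g(v)\big]\,dv\,.
\end{equation}
The total jump rate is bounded, and the kernel dominates a multiple of the density of
$\beta$. So (\ref{eq:A}) holds. The same is true of the model for hard discs, which has
$\alpha=1$ and $m=1/2$; its kernel is given in \cite{Sasada}.

Let $B_N=\{1,\dots,N\}^d$ and $V=N^d$. Let $\nu$ be the product measure on
$(0,\infty)^{\Z^d}$ whose marginals are Gamma with shape $\alpha$ and mean $1$. Their
variance is $\chi=1/\alpha$. Let $\mu_N$ be the law of $(x_i)_{i\in B_N}$ under $\nu$,
conditioned on $\sum_{i\in B_N}x_i=V$.

A bond is a pair $b=\{i,j\}$ of nearest neighbors. Put $s_b=x_i+x_j$. Let $A_b$ denote
$A$ acting in the variable $x_i/s_b$, with $s_b$ and the other energies fixed, and let
$D_b=s_b^{m/2}A_b^{1/2}$. The generator is $-H_N$, where
$$
H_N\,=\,\sum_{b\subset B_N}s_b^mA_b\,,\qquad
\cE_N(f)\,=\,\langle f,H_Nf\rangle_{\mu_N}\,=\,\sum_{b\subset B_N}\|D_bf\|^2_{\mu_N}\,.
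$$
We define $\lambda_j(N)$ as the infimum, over $(j+1)$-dimensional subspaces of
$L^2(\mu_N)$, of the maximum of $\cE_N(f)/\|f\|^2$. Changing the energy per site from
$1$ to $e$ would multiply all these numbers by $e^m$.

For a finite set $\Lambda$, let $S_\Lambda=\sum_{i\in\Lambda}x_i$. Let $E_\Lambda$ be the
operator which replaces $(x_i)_{i\in\Lambda}$ by $S_\Lambda$ times a
Dirichlet$(\alpha,\dots,\alpha)$ vector and averages. Under both $\nu$ and $\mu_N$, this
is the conditional expectation given $S_\Lambda$ and the energies outside $\Lambda$.
Define
$$
\nabla_b\,=\,1-E_b\,,\qquad\Gamma_\Lambda(f)\,=\,\sum_{b\subset\Lambda}E_\Lambda(D_bf)^2\,.
$$
By (\ref{eq:A}) we have $D_b=D_b\nabla_b$, and $E_b(D_bf)^2$ lies between $c_1$ and
$c_2$ times $s_b^mE_b(\nabla_bf)^2$.

Let $\tau_i$ be the shift, so that $\tau_ix_j=x_{i+j}$, and let $b_a=\{0,e_a\}$ for
$a=1,\dots,d$. A local polynomial is a polynomial in finitely many energies. For
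$\xi\in\R^d$ and a local polynomial $g$, consider the formal sums
$X_\xi=\sum_i(\xi\cdot i)x_i$ and $g^\Sigma=\sum_i\tau_ig$. Only finitely many terms
survive when $D_b$ or $\nabla_b$ is applied.

\begin{definition}
The conductivity $\kappa$ is defined by
\begin{equation}
\label{eq:kappa}
\kappa\,\chi\,|\xi|^2\,=\,\inf_g\,\sum_{a=1}^d\big\|D_{b_a}(X_\xi+g^\Sigma)\big\|_\nu^2\,.
\end{equation}
\end{definition}

This is the variational form of the Green--Kubo formula \cite{Spohn,GG17}. The right
side is the squared distance from a linear function of $\xi$ to a subspace. So it is a
quadratic form in $\xi$, and it is a multiple of $|\xi|^2$ by lattice symmetry.

We also need the energy fluctuations. For $i\in B_N$, put
$t_i=(i-(\frac12,\dots,\frac12))/N$. For a bounded, piecewise continuous function $\psi$
on $[0,1]^d$, put
$$
Y(\psi)\,=\,(\chi V)^{-1/2}\sum_{i\in B_N}\psi(t_i)(x_i-1)\,.
$$
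For $k\neq0$, let $\phi_k$ be $\prod_a\cos(\pi k_at_a)$, normalized in $L^2([0,1]^d)$.
Write $Y_k=Y(\phi_k)$ and $Y=(Y_k)$. Let $y=(y_k)$ be independent standard Gaussians,
with expectation $\E$. On polynomials in finitely many of the $y_k$, define
$$
\cN\,=\,\sum\nolimits_k|k|^2\big(y_k\partial_k-\partial_k^2\big)\,.
$$
Its eigenfunctions are the Hermite polynomials, and its eigenvalues are the $\theta_j$.
To a polynomial $P$ we attach the vector field
$\xi_P(t,y)=\sum_k\partial_kP(y)\,\operatorname{grad}\phi_k(t)$. Then
\begin{equation}
\label{eq:field}
\E\int_{[0,1]^d}|\xi_P(t,y)|^2\,dt\,=\,\pi^2\,\E[P\,\cN P]\,.
\end{equation}

For random variables on $\mu_N$, the symbols $O(\cdot)$ and $o(\cdot)$ refer to every
$L^p$ norm with $p<\infty$, as $N\to\infty$, uniformly in any lattice position.

\begin{lemma}
\label{lem:clt}
The following hold under $\mu_N$.
\begin{enumerate}
\item[(a)] Fix finitely many functions $\psi$ and a finite set $\Lambda$. The variables
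$Y(\psi)$ and $(x_{i+j})_{j\in\Lambda}$ converge jointly, in law and with all moments,
uniformly over $i$ with $i+\Lambda\subset B_N$. The limit of $Y(\psi)$ is
$\sum_k\langle\psi,\phi_k\rangle y_k$. The limiting energies have law $\nu$ and are
independent of $y$. Also, $\mu_N(S_{i+\Lambda}^{-p})$ stays bounded if
$p<\alpha|\Lambda|$.
\item[(b)] If $g$ is a local polynomial and $\psi$ is bounded, then
$\sum_i\psi(t_i)(\tau_ig-\nu(g))=O(V^{1/2})$. Here the sum is over the translates which
fit in $B_N$.
\item[(c)] If $\sum_ic_i=0$, then $\sum_ic_ix_i=O\big((\sum_ic_i^2)^{1/2}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x'$ has law $\nu$ and $\varrho=V/S_{B_N}(x')$, then $\varrho x'$ has law $\mu_N$.
We have $\varrho=1+O(V^{-1/2})$, and
$$
Y(\psi)\,=\,\varrho\,(\chi V)^{-1/2}\sum\nolimits_i(\psi(t_i)-\bar\psi)(x_i'-1)\,,
$$
where $\bar\psi$ is the average of the $\psi(t_i)$. The statements now follow from the
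central limit theorem and the moment inequalities for sums of independent, or finitely
dependent, variables. In (b), treat each homogeneous part of $g$ separately.
\end{proof}

All the objects in the main theorem have now been defined. In full, it reads as follows.

\smallskip
\noindent{\bf Theorem \ref{thm:main}}
{\it Let $d\geq1$, $\alpha>0$ and $m\geq0$, and let $A$ be reflection symmetric and
satisfy (\ref{eq:A}). Then $N^2\lambda_j(N)\to\pi^2\kappa\,\theta_j$ for every $j\geq1$.}

\section{Reduction to the Slow Variables}

We start from the two inequalities of \cite{Sasada}, for the chain and for the complete
graph. We use $\nabla_{\{i,j\}}=1-E_{\{i,j\}}$ also when $i$ and $j$ are not neighbors.

\begin{theorem}[Sasada, 2015]
\label{thm:sasada}
There is $C=C(\alpha,m)$ such that, for every $n\geq2$ and $\Lambda=\{1,\dots,n\}$, the
quantity $(S_\Lambda/n)^mE_\Lambda(f-E_\Lambda f)^2$ is bounded by each of
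$$
Cn^2\sum_{i<n}E_\Lambda\big[(x_i+x_{i+1})^m(\nabla_{\{i,i+1\}}f)^2\big]
\quad\text{and}\quad
\frac Cn\sum_{i<j}E_\Lambda\big[(x_i+x_j)^m(\nabla_{\{i,j\}}f)^2\big]\,.
$$
\end{theorem}

A moving particle argument, of the kind used in \cite{Sasada}, gives the version for
boxes.

\begin{lemma}
\label{lem:poincare}
If $\Lambda\subset\Z^d$ is a rectangular box with longest side $L$, then
$$
(S_\Lambda/|\Lambda|)^m\,E_\Lambda(f-E_\Lambda f)^2\,\leq\,CL^2\,\Gamma_\Lambda(f)\,.
$$
\end{lemma}
\begin{proof}
Join $i,j\in\Lambda$ by the path which corrects one coordinate at a time. Let $\sigma x$
be the configuration with $x_i,x_j$ on the first two sites of the path, followed by the
other energies of the path in their original order. We can reach $\sigma x$ in two
stages. First move the larger of $x_i,x_j$ along the path until it is next to the
smaller. Then move the two together to the start.

Each step permutes at most three consecutive sites, whose total energy is at least
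$(x_i+x_j)/2$. Each bond is involved in a bounded number of steps. The sequence of
permutations depends only on which of $x_i,x_j$ is larger, and $E_\Lambda$ is permutation
invariant. So the Cauchy--Schwarz inequality and the first bound of Theorem
\ref{thm:sasada}, with $n\leq3$, give
$$
E_\Lambda\big[(x_i+x_j)^m(f\circ\sigma-f)^2\big]\,\leq\,CL\sum_{b\in\text{path}}E_\Lambda(D_bf)^2\,.
$$
Also $\nabla_{\{i,j\}}(f\circ\sigma)=(\nabla_bf)\circ\sigma$ for the first bond $b$ of the
path. Hence the same bound holds for $E_\Lambda[(x_i+x_j)^m(\nabla_{\{i,j\}}f)^2]$. A bond
lies on at most $L|\Lambda|$ of the paths, so the second bound of Theorem
\ref{thm:sasada} finishes the proof.
\end{proof}

The rest of this section proves the following.

\begin{proposition}
\label{prop:compact}
For every $\epsilon>0$ there is a finite-dimensional space $\mathcal W$ of polynomials in
$y$ such that, for all large $N$ and all $f\in L^2(\mu_N)$,
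$$
\min_{P\in\mathcal W}\|f-P(Y)\|^2\,\leq\,\epsilon\,\big(N^2\cE_N(f)+\|f\|^2\big)\,.
$$
\end{proposition}

Fix an even integer $K$ and cut $[0,1]$ into $K$ equal intervals. Through the map
$i\mapsto t_i$, products of these intervals divide $B_N$ into $K^d$ cells. Grouping the
intervals as $(1,2),(3,4),\dots$ in each coordinate gives a coarser partition $\cP$ into
boxes. Grouping them as $(1),(2,3),\dots,(K)$ gives a second partition $\cP'$. Write
$E_\cP=\prod_{\Lambda\in\cP}E_\Lambda$, and likewise for $\cP'$.

\begin{lemma}
\label{lem:blocks}
There are a constant $C$, independent of $K$, and numbers $\delta_N\to0$ such that, for
large $N$ and all $f$,
$$
\|f-E_\cP f\|^2+\|f-E_{\cP'}f\|^2\,\leq\,C(N/K)^2\cE_N(f)+\delta_N\|f\|^2\,.
$$
\end{lemma}
\begin{proof}
The argument is the same for both partitions. For large $N$, all sides of the boxes lie
between $N/2K$ and $3N/K$. Put $e_\Lambda=S_\Lambda/|\Lambda|$, and let $G$ be the event
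that $e_\Lambda\geq1/2$ for every $\Lambda\in\cP$. The boxes are independent given their
energies, and $G$ depends only on these energies. So tensorization of the variance and
Lemma \ref{lem:poincare} give
$$
\|f-E_\cP f\|^2\,\leq\,C(N/K)^2\cE_N(f)+\mu_N(f^2;G^c)\,.
$$

Some box always has $e_\Lambda\geq1$. On $G^c$, walk from this box, in at most $dK$ steps
through adjacent boxes, until the mean energy first falls below $1/2$. Along the way
there are adjacent boxes $\Lambda,\Lambda'$ for which the event
$$
F\,=\,\big\{e_\Lambda\geq1/2\,,\ e_{\Lambda'}\leq2^{-1/(dK)}e_\Lambda\big\}
$$
occurs. The union $U=\Lambda\cup\Lambda'$ is a box, and $e_U\geq1/14$ on $F$. Under $E_U$,
the ratio $S_\Lambda/S_U$ is Beta$(\alpha|\Lambda|,\alpha|\Lambda'|)$. Hence
$E_U1_F\leq p_N$ for deterministic numbers $p_N\to0$. Therefore
\begin{align*}
\mu_N(f^2;F)\,&\leq\,2\mu_N\big((f-E_Uf)^2;\,e_U\geq1/14\big)+2p_N\|f\|^2\\
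&\leq\,C(N/K)^2\mu_N(\Gamma_U(f))+2p_N\|f\|^2\,.
\end{align*}
Now sum over the adjacent pairs. Their number does not depend on $N$, and each bond lies
in at most $2d$ of the sets $U$.
\end{proof}

For a cell $c$, let $z_c=S_c/V$, so that $\sum_cz_c=1$. Let $\cA_k\subset L^2(\mu_N)$ be the
space of polynomials in $z$ of degree at most $k$. Put $T=E_\cP E_{\cP'}E_\cP$. This
operator is self-adjoint, and $0\leq T\leq1$.

\begin{lemma}
\label{lem:degree}
The operator $T$ preserves each $\cA_k$. There is $k_0=k_0(K)$ such that, for large $N$,
we have $T\leq1/2$ on $\cA_k\ominus\cA_{k-1}$ for every $k>k_0$.
\end{lemma}
\begin{proof}
The functions $(v\cdot z)^k$, with $v$ a vector indexed by cells, span $\cA_k$. The
operator $E_\cP$ redistributes the energy of each box among its cells in Dirichlet
proportions $U_c$. So $E_\cP(v\cdot z)^k$ is the mean of $(Mv\cdot z)^k$, where $M$ is the
random stochastic matrix given by
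$$
(Mv)_c\,=\,\sum\nolimits_{c'\text{ in the box of }c}U_{c'}v_{c'}\,.
$$
The same holds for $\cP'$. This proves the first claim. It also shows that
$T^K(v\cdot z)^k$ is the mean of $(Wv\cdot z)^k$, where $W$ is a product of $3K$
independent matrices of this kind.

Let $u$ be the smallest proportion used in $W$. With each factor $T$, every coordinate of
a cell can be lowered by one, unless it is already $1$. So every row of $W$ gives weight
at least $u^{3K}$ to the cell $(1,\dots,1)$. Writing $\osc v=\max v-\min v$, we obtain
$\osc(Wv)\leq(1-u^{3K})\osc v$.

Let $h\in\cA_k\ominus\cA_{k-1}$ be an eigenvector of $T$ with eigenvalue $\rho$, and put
$\Phi(v)=\langle h,(v\cdot z)^k\rangle$. The function $\Phi$ is nonzero and homogeneous of
degree $k$. It is unchanged when a constant is added to $v$, because $h\perp\cA_{k-1}$.
Moreover, $\rho^K\Phi(v)$ is the mean of $\Phi(Wv)$. Choosing $v$ to maximize $|\Phi|$
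subject to $\osc v\leq1$, we find that $\rho^K$ is at most the mean of $(1-u^{3K})^k$. Thus
$$
\rho^K\,\leq\,(1-3^{-3dK})^k+\operatorname{Prob}(u<3^{-d})\,.
$$
Each $U_c$ converges in probability to a number at least $2^{-d}$. So the last term tends
to zero as $N\to\infty$, and the lemma follows.
\end{proof}

\begin{proofof}{Proposition \ref{prop:compact}}
Let $h=E_\cP f$. This is a function of $z$, and polynomials are dense among such
functions. By Lemma \ref{lem:degree},
$$
\tfrac12\dist(h,\cA_{k_0})^2\,\leq\,\langle h,(1-T)h\rangle\,=\,\|h-E_{\cP'}h\|^2\,\leq\,
\big(\|f-E_\cP f\|+\|f-E_{\cP'}f\|\big)^2\,.
$$
With Lemma \ref{lem:blocks}, this gives
$\dist(f,\cA_{k_0})^2\leq CK^{-2}N^2\cE_N(f)+C\delta_N\|f\|^2$. Fix $K$ so large that
$CK^{-2}\leq\epsilon/4$.

A basis of $\cA_{k_0}$ is given by the monomials of degree at most $k_0$ in the variables
$Y(1_c)$, with one cell omitted. By Lemma \ref{lem:clt}(a), these variables converge to a
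nondegenerate Gaussian vector. So the Gram matrix of the basis has an invertible limit,
and the projection of $f$ onto $\cA_{k_0}$ has coefficients of size $O(\|f\|)$.

Finally, replace each $Y(1_c)$ by a partial sum of $\sum_k\langle1_c,\phi_k\rangle Y_k$. By
Lemma \ref{lem:clt}(a), the limiting $L^2$ error in each monomial is as small as we wish
if the partial sums are long enough. Let $\mathcal W$ be the span of the resulting
polynomials.
\end{proofof}

\section{A Trace Estimate and the Resistance of a Cube}

In this section $\Lambda=\{0,\dots,\ell\}^d$, with $\ell$ so large that
$\alpha|\Lambda|>2m$. Norms without a subscript refer to $L^2(\nu)$. For $\xi\in\R^d$, define
$$
w_\xi\,=\,\sum_{a=1}^d\xi_a\sum_{i\,:\,i+b_a\subset\Lambda}(x_{i+e_a}-x_i)\,.
$$
Then $E_\Lambda w_\xi=0$. By Lemma \ref{lem:poincare}, for each value of $S_\Lambda$ there
is a unique $u_\xi$ such that $E_\Lambda u_\xi=0$ and
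$\sum_{b\subset\Lambda}s_b^mA_bu_\xi=w_\xi$. It is homogeneous of degree $1-m$. By scaling
and the symmetry of the cube,
$$
E_\Lambda(u_\xi w_\xi)\,=\,\Gamma_\Lambda(u_\xi)\,=\,|\xi|^2R\,,
$$
where $R$ is a constant multiple of $S_\Lambda^{2-m}$. Both $u_\xi$ and $R$ belong to
$L^2(\nu)$. The Cauchy--Schwarz inequality gives, for every $f$,
\begin{equation}
\label{eq:resist}
\big(E_\Lambda[f\,w_\xi]\big)^2\,\leq\,|\xi|^2\,R\;\Gamma_\Lambda(f)\,.
\end{equation}
We call $r_\ell=\nu(R)/|\Lambda|$ the resistance of the cube.

\begin{proposition}
\label{prop:resist}
We have $\limsup_{\ell\to\infty}\kappa\,r_\ell\leq\chi$.
\end{proposition}

We will use the orthonormal basis of Laguerre polynomials
$L_n=\prod_iL_{n_i}(x_i)$. The index $n=(n_i)$ is a finite configuration of particles on
$\Z^d$, and $|n|=\sum_in_i$ is the degree. We write $\hat f(n)=\nu(fL_n)$, and $n+i$ for
the translate of $n$ by $i$. Let $\Pi_k$ be the projection onto the span of the $L_n$ with
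$|n|=k$. We say that its range consists of the functions of pure degree $k$.

The operators $E_U$, for $U$ finite, are self-adjoint and do not raise degrees. So they
commute with $\Pi_k$. For a bond $b$ we can be more explicit. A {\em $b$-class} consists of
all configurations with given values off $b$ and a given number of particles on $b$. By
the addition formula for Laguerre polynomials, $E_b$ acts on each $b$-class as the
projection onto the vector $(\sqrt{p(n)})_n$, where
$$
p(n)\,=\,\prod\nolimits_i\frac{\alpha(\alpha+1)\cdots(\alpha+n_i-1)}{n_i!}\,.
$$

The next lemma is our trace estimate. It bounds the coefficients of $f$ along the
translates of one configuration. For $\epsilon>0$, put
$I=\{i\in\Lambda:\dist(i,\Lambda^c)\geq\epsilon\ell/2\}$.

\begin{lemma}
\label{lem:trace}
Fix $k\geq2$. Let $f=f_\ell$ be functions of $(x_i)_{i\in\Lambda}$, of pure degree $k$, such
that
\begin{equation}
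\label{eq:hyp}
\sum_{b\subset\Lambda}\|\nabla_bf\|^2\,\leq\,C|\Lambda|\qquad\text{and}\qquad
\|f\|^2\,\leq\,C\ell^2|\Lambda|\,.
\end{equation}
Then $\sum_{i\in I}\hat f(n+i)^2=o(\ell^2|\Lambda|)$ for every $n$ and every $\epsilon>0$.
\end{lemma}
\begin{proof}
On configurations with $k$ particles, $p$ is bounded above and away from zero. Put
$F=\hat f/\sqrt p$ and
$$
M_\ell(n)\,=\,\frac1{\ell^2|\Lambda|}\sum_{i\in I}F(n+i)^2\,.
$$
The sum of $(F(n)-F(n'))^2$, over all pairs in a common $b$-class, is at most
$C\|\nabla_bf\|^2$. Any two configurations $n,n'$ with $k$ particles are joined by a finite
chain of nearest-neighbor moves. For large $\ell$, the translates of this chain by
$i\in I$ stay in $\Lambda$. Hence
$$
\sum_{i\in I}\big(F(n+i)-F(n'+i)\big)^2\,\leq\,C_{n,n'}|\Lambda|\,,
$$
and so $M_\ell(n)^{1/2}-M_\ell(n')^{1/2}\to0$.

Because $k\geq2$, for any $J$ there are $J$ configurations with $k$ particles, no two of
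which are translates of each other. By (\ref{eq:hyp}), the sum of $M_\ell$ over them is
bounded by a constant independent of $J$. Thus $\limsup_\ell M_\ell(n)\leq C/J$ for every
$J$.
\end{proof}

For a local polynomial $g$, write $\nabla g^\Sigma=(\nabla_{b_a}g^\Sigma)_{a=1}^d$, and define
$\nabla X_\xi$ in the same way. Fix a cube $Q=\{-q,\dots,q\}^d$, with $q\geq1$ and
$\alpha|Q|>m$. The averaged gradient of a function $f$ of $(x_i)_{i\in\Lambda}$ is the
$d$-tuple
$$
G_\ell f\,=\,\Big(\frac1{|\Lambda|}\sum_{i\,:\,i+Q\subset\Lambda}\tau_{-i}\nabla_{i+b_a}f\Big)_{a=1}^d\,.
$$

\begin{lemma}
\label{lem:exact}
In the setting of Lemma \ref{lem:trace}, every weak limit point of $G_\ell f_\ell$ lies in
the $L^2(\nu)$-closure of
$\{\nabla g^\Sigma:g\text{ a local polynomial of pure degree }k\}$.
\end{lemma}
\begin{proof}
Let $h(i)$ be $\dist(i,\Lambda^c)/(\epsilon\ell)-1$, truncated to $[0,1]$. Let $\vartheta$ be
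the operator which multiplies $\hat f(n)$ by $\vartheta(n)=\min\{h(i):n_i>0\}$. Put
$g=\vartheta f/|\Lambda|$. This is a local polynomial, and for large $\ell$,
$$
\nabla_{b_a}g^\Sigma\,=\,\frac1{|\Lambda|}\sum_{i\in I}\tau_{-i}\,\vartheta\,\nabla_{i+b_a}f
\,+\,\frac1{|\Lambda|}\sum_{i\in I}\tau_{-i}\,[\nabla_{i+b_a},\vartheta]f\,.
$$

On each $b$-class, $\vartheta(n)$ varies by at most $1/(\epsilon\ell)$. So the commutator
has norm at most $1/(\epsilon\ell)$ there. It vanishes on classes with no particle on $b$.
Consequently,
$$
\sum_{i\in I}\big\|[\nabla_{i+b_a},\vartheta]f\big\|^2\,\leq\,\frac{2k}{(\epsilon\ell)^2}\|f\|^2
\,\leq\,C_\epsilon|\Lambda|\,,
$$
and the second term is bounded in $L^2(\nu)$. Its coefficient at $n$ is at most
$$
\frac1{\epsilon\ell|\Lambda|}\sum_{n'}\sum_{i\in I}|\hat f(n'+i)|
$$
in absolute value, where $n'$ runs over the $b_a$-class of $n$. This tends to zero by Lemma
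\ref{lem:trace}. So the second term tends weakly to zero.

Now compare the first term with the corresponding component of $G_\ell f$. Suppose that
$\dist(i,\Lambda^c)\geq3\epsilon\ell$. Then $\vartheta(n+i)=1$ for any fixed $n$ and large
$\ell$. So these sites contribute a bounded difference which tends weakly to zero. There
are at most $C\epsilon|\Lambda|$ other sites, and by (\ref{eq:hyp}) they contribute at most
$C\sqrt\epsilon$ in norm. A closed subspace is weakly closed. So any weak limit point of
$G_\ell f$ is within $C\sqrt\epsilon$ of the stated closure, for every $\epsilon>0$.
\end{proof}

To pass from fixed degrees to $u_\xi$ we use the Laguerre semigroup
$P_t=\sum_ke^{-tk}\Pi_k$. This is the Markov semigroup of independent square-root
diffusions, and it is reversible for $\nu$. With $\sigma=(1-e^{-t})/\alpha$, its Laplace
transform is
\begin{equation}
\label{eq:laplace}
P_t\,e^{-\eta S_Q}\,=\,(1+\eta\sigma)^{-\alpha|Q|}
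\exp\Big(-\frac{\eta e^{-t}S_Q}{1+\eta\sigma}\Big)\,.
\end{equation}
Put $\omega=S_Q^m$ and $\|f\|_\omega^2=\nu(\omega f^2)$. Since $\alpha|Q|>m$, the function
$1/\omega$ is integrable, and so $L^2(\omega\nu)\subset L^1(\nu)$.

\begin{lemma}
\label{lem:smooth}
For $0<t\leq1$ and $f\in L^2(\omega\nu)$,
$$
\|P_tf\|_\omega\,\leq\,C\|f\|_\omega\qquad\text{and}\qquad
\|P_tf\|\,\leq\,Ct^{-m/2}\|f\|_\omega\,.
$$
In the norm $\|\cdot\|_\omega$, the series $\sum_ke^{-tk}\Pi_kP_tf$ converges to $P_{2t}f$,
and $P_tf\to f$ as $t\to0$. On functions of pure degree $k$ we have
$\|\cdot\|_\omega\leq C_k\|\cdot\|$.
\end{lemma}
\begin{proof}
We claim that $P_t(1/\omega)\leq C\min(t^{-m},1/\omega)$. We may assume $m>0$. Then
$1/\omega$ is a multiple of $\int_0^\infty\eta^{m-1}e^{-\eta S_Q}\,d\eta$. Dropping the
exponential in (\ref{eq:laplace}) gives the bound $C\sigma^{-m}\leq Ct^{-m}$. For the other
bound, the range $\eta\sigma\leq1$ contributes at most
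$\int_0^\infty\eta^{m-1}e^{-\eta S_Q/6}\,d\eta=C/\omega$. The range $\eta\sigma>1$ contributes
at most $C\sigma^{-m}e^{-S_Q/(6\sigma)}\leq C/\omega$. This proves the claim.

The two displayed inequalities now follow from
$(P_tf)^2\leq P_t(\omega f^2)\,P_t(1/\omega)$. Local polynomials are dense in
$L^2(\omega\nu)$, because the finite-dimensional marginals have exponential moments. So
$P_tf\to f$.

By the three-term recurrence, multiplication by $x_i$ maps functions of degree at most $k$
to functions of degree at most $k+1$, with norm at most $C(k+1)$. Take an integer
$j\geq m/2$, so that $\omega\leq1+S_Q^{2j}$. The last assertion follows, with
$C_k=C(k+1)^j$. It also shows that the series converges absolutely.
\end{proof}

\begin{proofof}{Proposition \ref{prop:resist}}
Let $u=u_{e_1}/\sqrt{r_\ell}$. Then
$$
\nu(\Gamma_\Lambda(u))\,=\,|\Lambda|\qquad\text{and}\qquad
\nu(u\,w_{e_1})\,=\,\sqrt{r_\ell}\,|\Lambda|\,.
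$$
If $b\subset i+Q\subset\Lambda$, then Lemma \ref{lem:poincare} gives
\begin{equation}
\label{eq:local}
\nu\big(\tau_i\omega\,(\nabla_bu)^2\big)\,\leq\,\nu\big(\tau_i\omega\,(u-E_{i+Q}u)^2\big)
\,\leq\,C\,\nu\big(\Gamma_{i+Q}(u)\big)\,.
\end{equation}
Every bond of $\Lambda$ lies in such a translate of $Q$, and the translates have bounded
overlap.

Let $\cH=L^2(\omega\nu)^d$. For $\zeta\in\cH$, define
$$
\mathcal D(\zeta)\,=\,\sum\nolimits_a\|D_{b_a}\zeta_a\|^2\qquad\text{and}\qquad
\mathcal J(\zeta)\,=\,\nu\big(\zeta_1\,(x_{e_1}-x_0)\big)\,.
$$
The quadratic form $\mathcal D$ is continuous on $\cH$, because $s_{b_a}^m\leq\omega$. The
functional $\mathcal J$ is continuous, because $(x_{e_1}-x_0)^2/\omega$ is integrable.

By convexity and (\ref{eq:local}), the sequence $G_\ell u$ is bounded in $\cH$, and
$\mathcal D(G_\ell u)\leq1$. The numbers $\mathcal J(G_\ell u)$ and
$\nu(u\,w_{e_1})/|\Lambda|$ differ only through $O(\ell^{d-1})$ bonds near the boundary. By
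(\ref{eq:local}) and the Cauchy--Schwarz inequality, the difference is $O(\ell^{-1/2})$. In
particular $r=\limsup_\ell r_\ell$ is finite. Along a subsequence, $G_\ell u$ converges weakly
to some $\zeta\in\cH$ with
\begin{equation}
\label{eq:zeta}
\mathcal D(\zeta)\,\leq\,1\qquad\text{and}\qquad\mathcal J(\zeta)\,=\,\sqrt r\,.
\end{equation}

Let $\cG$ be the closure in $\cH$ of the set of all $\nabla g^\Sigma$. We claim that $\zeta$
belongs to the closed subspace $\cG'=\cG+\{\nabla X_\xi:\xi\in\R^d\}$. By Lemma
\ref{lem:smooth}, it is enough to show that $\Pi_kP_t\zeta\in\cG'$ for each $k$ and each
$t\in(0,1]$.

Put $f=\Pi_kP_tu$. Then $G_\ell f=\Pi_kP_tG_\ell u$ converges weakly to $\Pi_kP_t\zeta$ in
$L^2(\nu)^d$. For $k=0$ the limit is zero. For $k=1$, the component with index $a$ is a
multiple of $x_{e_a}-x_0$, so the limit has the form $\nabla X_\xi$.

Let $k\geq2$. We have $\nabla_bf=\Pi_kP_t\nabla_bu$. So Lemma \ref{lem:smooth} and
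(\ref{eq:local}) give the first bound in (\ref{eq:hyp}). Since $E_\Lambda f=0$, Lemma
\ref{lem:poincare} with $m=0$ gives the second. Lemma \ref{lem:exact} and the last
assertion of Lemma \ref{lem:smooth} now show that $\Pi_kP_t\zeta\in\cG$. This proves the
claim.

Thus $\zeta\in\nabla X_\xi+\cG$ for some $\xi$. The functional $\mathcal J$ vanishes on $\cG$,
because the sum $\sum_i\nu(\tau_ig\,(x_{e_1}-x_0))$ telescopes. Also
$\mathcal J(\nabla X_\xi)=\chi\xi_1$. Hence $\xi_1=\sqrt r/\chi$. By (\ref{eq:kappa}) and
(\ref{eq:zeta}),
$$
1\,\geq\,\mathcal D(\zeta)\,\geq\,\kappa\chi|\xi|^2\,\geq\,\kappa r/\chi\,.
$$
\end{proofof}

\section{Completion of the Proof of the Main Theorem}

We return to $\mu_N$ and put $\varepsilon_N=N^{-1}(\chi V)^{-1/2}$. This is the order of the
change in $Y_k$ when energy is redistributed in a set of fixed diameter. We first prove the
upper bounds.

\begin{lemma}
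\label{lem:upper}
For every $j$, we have $\limsup_NN^2\lambda_j(N)\leq\pi^2\kappa\,\theta_j$. Moreover,
$\kappa>0$.
\end{lemma}
\begin{proof}
Given $\epsilon>0$, choose local polynomials $g_1,\dots,g_d$, of mean zero, which nearly
attain (\ref{eq:kappa}) for $\xi=e_1,\dots,e_d$. Put $g_\xi=\sum_a\xi_ag_a$. Orthogonal
projection is linear, so we can arrange that
$$
\mathcal Q(\xi)\,:=\,\sum\nolimits_a\big\|D_{b_a}(X_\xi+g_\xi^\Sigma)\big\|_\nu^2
\,\leq\,(\kappa+\epsilon)\chi|\xi|^2\qquad\text{for all }\xi\,.
$$
For a polynomial $P$, define
$$
f_P\,=\,P(Y)+\varepsilon_N\sum_i\sum_a\xi_P(t_i,Y)_a\,\tau_ig_a\,,
$$
where the sum is over the translates which fit in $B_N$. By Lemma \ref{lem:clt}(b),
$f_P=P(Y)+O(1/N)$.

Let $b=i+b_a$. Then
$\nabla_bY_k=\varepsilon_N\,\partial_a\phi_k(t_i)\nabla_bx_{i+e_a}+O(\varepsilon_N/N)$. Expand
$P(Y)$ to first order about $E_bY$. In the corrector, replace $Y$ by $E_bY$. By Lemma
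\ref{lem:clt}(b), this replacement costs
$O(\varepsilon_N^2V^{1/2})=O(\varepsilon_N/N)$. If $b$ is not within a fixed distance of the
boundary, we obtain
$$
\nabla_bf_P\,=\,\varepsilon_N\,\nabla_b(X_\xi+g_\xi^\Sigma)\Big|_{\xi=\xi_P(t_i,E_bY)}
+\,o(\varepsilon_N)\,.
$$
For the remaining $O(V/N)$ bonds, $\nabla_bf_P=O(\varepsilon_N)$.

If $h$ and $h'$ are local polynomials, then $E_b(D_bh\,D_bh')$ is $s_b^m$ times a local
polynomial. So Lemma \ref{lem:clt}(a) and (\ref{eq:field}) give
$$
\lim_{N\to\infty}N^2\cE_N(f_P)\,=\,\chi^{-1}\,\E\int\mathcal Q(\xi_P(t,y))\,dt
\,\leq\,\pi^2(\kappa+\epsilon)\,\E[P\,\cN P]\,.
$$
Also $\|f_P\|^2\to\E P^2$. The map $P\mapsto f_P$ is linear. Letting $P$ range over the span
of the first $j+1$ eigenfunctions of $\cN$ proves the upper bound.

Finally, Lemma \ref{lem:poincare} gives $\lambda_1(N)\geq cN^{-2}$ for some $c>0$. So
$\kappa>0$.
\end{proof}

The lower bounds rest on the following estimate.

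\begin{lemma}
\label{lem:dual}
Let $P$ be a polynomial with $\E P=0$. Suppose that $\|f_N\|=1$ and
$N^2\cE_N(f_N)\to\gamma<\infty$ along some sequence of values of $N$. Then, along this
sequence,
$$
\limsup_N\,\langle f_N,P(Y)\rangle^2\,\leq\,\frac{\gamma}{\pi^2\kappa}\,\E[P\,\cN^{-1}P]\,.
$$
\end{lemma}
\begin{proof}
Let $\Psi=(\pi^2\cN)^{-1}P$, which is again a polynomial. Fix a large $\ell$, and let
$\Lambda$, $w_\xi$ and $R$ be as in the last section. The cube $\Lambda$ has
$n_\ell=\ell(\ell+1)^{d-1}$ bonds in each direction. In what follows, $i$ ranges over the
sites with $i+\Lambda\subset B_N$, and $w_{i,\xi}$ denotes $\tau_iw_\xi$. Define
$$
\xi_i\,=\,\xi_\Psi(t_i,E_{i+\Lambda}Y)\qquad\text{and}\qquad
Z\,=\,\frac{N}{n_\ell\sqrt{\chi V}}\sum_iw_{i,\xi_i}\,.
$$
We claim that $Z=P(Y)+o(1)$.

Let $Z'$ be the same sum with $\xi_\Psi(t_i,Y)$ in place of $\xi_i$. It equals
$\sum_k\partial_k\Psi(Y)Z_k$, where
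$$
Z_k\,=\,\frac{N}{n_\ell\sqrt{\chi V}}\sum_iw_{i,\operatorname{grad}\phi_k(t_i)}
$$
is a linear form whose coefficients sum to zero. Summation by parts shows that, away from
the boundary, the coefficient of $x_j$ is
$(\chi V)^{-1/2}\big(\pi^2|k|^2\phi_k(t_j)+O(1/N)\big)$. Within distance $\ell+1$ of the
boundary it is still $O(V^{-1/2})$, because $\partial_a\phi_k$ vanishes on the two faces
perpendicular to $e_a$. By Lemma \ref{lem:clt}(c), $Z_k=\pi^2|k|^2Y_k+o(1)$. Hence
\begin{equation}
\label{eq:drift}
Z'\,=\,\pi^2\sum\nolimits_k|k|^2\,Y_k\,\partial_k\Psi(Y)+o(1)\,.
\end{equation}

Next, for $\eta\in\R^d$, put
$v_\eta=\sum_{j\in\Lambda}(\eta\cdot j)(x_j-S_\Lambda/|\Lambda|)$. Then
$$
Y_k-E_{i+\Lambda}Y_k\,=\,\varepsilon_N\,\tau_iv_{\operatorname{grad}\phi_k(t_i)}+O(\varepsilon_N/N)
\qquad\text{and}\qquad\nu(w_\xi v_\eta)\,=\,\chi\,n_\ell\;\xi\cdot\eta\,.
$$
Taylor's formula and Lemma \ref{lem:clt}(b) give
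\begin{align*}
Z'-Z\,&=\,\sum_{k,k'}\partial_k\partial_{k'}\Psi(Y)\,\frac1{n_\ell\chi V}\sum_i
\tau_i\big(w_{\operatorname{grad}\phi_k(t_i)}\,v_{\operatorname{grad}\phi_{k'}(t_i)}\big)+o(1)\\
&=\,\pi^2\sum\nolimits_k|k|^2\,\partial_k^2\Psi(Y)+o(1)\,.
\end{align*}
Together with (\ref{eq:drift}), this shows that $Z=\pi^2\cN\Psi(Y)+o(1)$, as claimed.

The vector $\xi_i$ is unchanged when energy is redistributed inside $i+\Lambda$. So
(\ref{eq:resist}) applies to each term of $Z$. Each bond lies in at most $n_\ell$ of the
cubes $i+\Lambda$. By the Cauchy--Schwarz inequality,
$$
\langle f_N,Z\rangle^2\,\leq\,\frac{N^2\cE_N(f_N)}{n_\ell\,\chi}\cdot
\frac1V\sum_i\mu_N\big(|\xi_i|^2\,\tau_iR\big)\,.
$$
The variables $\tau_iR$ are bounded in $L^2(\mu_N)$. So, by Lemma \ref{lem:clt}(a) and
(\ref{eq:field}), the last factor converges to
$$
\nu(R)\,\pi^2\,\E[\Psi\,\cN\Psi]\,=\,\pi^{-2}\,\nu(R)\,\E[P\,\cN^{-1}P]\,.
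$$
Now $\nu(R)/n_\ell=(1+1/\ell)\,r_\ell$. Letting $\ell\to\infty$ and using Proposition
\ref{prop:resist} proves the lemma.
\end{proof}

\begin{proofof}{Theorem \ref{thm:main}}
Only the lower bound remains. Let $\mathcal V$ be the span of the first $j$ eigenfunctions
of $\cN$, which have eigenvalues $\theta_0,\dots,\theta_{j-1}$. By the min-max principle,
there are unit vectors $f_N$, orthogonal to $P(Y)$ for every $P\in\mathcal V$, such that
$\cE_N(f_N)\leq\lambda_j(N)+N^{-3}$. Pass to a subsequence along which
$$
N^2\cE_N(f_N)\,\to\,\gamma\,\leq\,\liminf_NN^2\lambda_j(N)\,.
$$
The number $\gamma$ is finite by Lemma \ref{lem:upper}.

Fix $\delta\in(0,1/2)$. By Proposition \ref{prop:compact}, there are polynomials $P_N$, in
a fixed finite-dimensional space, with $\|f_N-P_N(Y)\|\leq\delta$ for large $N$. They are
bounded by Lemma \ref{lem:clt}(a). So, along a further subsequence, they converge to a
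polynomial $P$.

Since $f_N$ is orthogonal to the image of $\mathcal V$, the component of $P$ in $\mathcal V$
has Gaussian norm at most $\delta$. Let $P'$ be $P$ with this component removed. Then
$\limsup_N\|f_N-P'(Y)\|\leq2\delta$. It follows that
$$
\liminf_N\,\langle f_N,P'(Y)\rangle\,\geq\,1-2\delta\qquad\text{and}\qquad
\E[P'\,\cN^{-1}P']\,\leq\,\frac{(1+2\delta)^2}{\theta_j}\,.
$$
Lemma \ref{lem:dual} now gives
$(1-2\delta)^2\leq(1+2\delta)^2\,\gamma/(\pi^2\kappa\,\theta_j)$. Letting $\delta\to0$, we
obtain $\gamma\geq\pi^2\kappa\,\theta_j$.
\end{proofof}

We end by comparing the gap with its linear approximation. Let $\lambda^{\rm lin}(N)$ be the
minimum of $\cE_N(f)/\Var(f)$ over nonconstant linear functions of the energies. The strict
inequality $\kappa<\kappa_0$ below is due to Sasada \cite{Sasada16}; see also \cite{GG17}. We
include the short argument.

\begin{corollary}
\label{cor:linear}
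For the hard sphere model (\ref{eq:GG}), the ratio $\lambda_1(N)/\lambda^{\rm lin}(N)$
converges to a limit in $(0,1)$.
\end{corollary}
\begin{proof}
On linear functions, the Rayleigh quotient is a multiple of that of the graph Laplacian of
$B_N$. This gives $N^2\lambda^{\rm lin}(N)\to\pi^2\kappa_0$, where $\kappa_0$ is the value
obtained by taking $g=0$ in (\ref{eq:kappa}). So the ratio converges to $\kappa/\kappa_0$.

Suppose that $\kappa=\kappa_0$. Then the current $J=s_{b_1}^{1/2}A_{b_1}x_{e_1}$ satisfies
$\sum_i\nu(J\,\tau_ig)=0$ for every local polynomial $g$. Take $g=h(x_0)h'(x_{e_1})$, with $h$
and $h'$ of mean zero. Only the term $i=0$ remains. So $J$ is a sum of functions of one
variable. It is also continuous up to the axes, antisymmetric, and homogeneous of degree
$3/2$. Hence it is a multiple of $x_{e_1}^{3/2}-x_0^{3/2}$.

On the other hand, take $x_{e_1}=u\geq1/2$ and $x_0=1-u$. Then (\ref{eq:GG}) shows that $J$
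is a nonzero multiple of $(u^2-1/4)/\sqrt u$. This is smooth at $u=1$, whereas
$u^{3/2}-(1-u)^{3/2}$ is not.
\end{proof}

\end{document}
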